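\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[On the Albertson--Collins Conjecture]{On the Albertson--Collins Conjecture\\ for cyclic tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tournament on $\Z_n$ is cyclic if $x\mapsto x+1$ is an automorphism, and a set of vertices is distinguishing if no non-trivial automorphism preserves it. In 1999, Albertson and Collins conjectured that the set $\{0,1,\dots,(n-1)/2\}$ is distinguishing in every cyclic tournament on $\Z_n$. We prove this conjecture. More generally, for each odd $n$, we determine exactly which intervals of $\Z_n$ are distinguishing in all cyclic tournaments. We also describe the maximal odd order subgroups of $S_n$ containing a given $n$-cycle, which reduces the same question for an arbitrary subset to an explicit list of tournaments.
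\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G\le\Sym(\Omega)$ be a permutation group on a finite set $\Omega$. A colouring of $\Omega$ is \emph{distinguishing} for $G$ if the identity is the only element of $G$ that preserves every colour class, and the least number of colours in such a colouring is the \emph{distinguishing number} of $G$. We identify a colouring with two colours with one of its classes, so a subset of $\Omega$ is distinguishing precisely when its setwise stabiliser is trivial. The same terms are applied to a graph or digraph by taking $G$ to be its automorphism group. Their use in graph theory goes back to Albertson and Collins \cite{AC96}.

The corresponding questions for permutation groups are older. A theorem of Gluck \cite{Gluck} states that every permutation group of odd order has a distinguishing subset, and Seress \cite{Seress} later proved that five colours suffice for every soluble group. The automorphism group of a tournament has odd order, because an involution would reverse an arc. Hence every tournament has a distinguishing subset (see \cite{Lozano} for further results on symmetry breaking in tournaments). However, the subset provided by Gluck's theorem depends on the tournament. In this paper, we consider subsets that work simultaneously for a whole family of tournaments.

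\begin{defn}
A tournament with vertex set $\Z_n=\{0,1,\dots,n-1\}$ is \emph{cyclic} if the $n$-cycle $\tau:x\mapsto x+1$ is one of its automorphisms.
\end{defn}

These tournaments are also called circulant or rotational. They exist only when $n$ is odd, and so $n\ge 3$ will denote an odd integer throughout. For $0\le k\le n$, we write
\[
I_k:=\{0,1,\dots,k-1\}\subseteq\Z_n .
\]

\subsection{The Albertson--Collins Conjecture}

The colouring of $\Z_n$ by $I_{(n+1)/2}$ and its complement is known as the \emph{canonical $2$-labelling}. The following conjecture was made in \cite{AC99}.

\begin{con}[Albertson--Collins]\label{con:AC}
The set $I_{(n+1)/2}$ is distinguishing in every cyclic tournament on $\Z_n$.
\end{con}

The closest earlier work is due to Meslem and Sopena \cite{MS}. They showed that a cyclic tournament satisfies the conjecture if one of the two colour classes induces a subtournament with no non-trivial automorphisms, and they applied this to several families. They also verified the conjecture for Paley tournaments. Our first result settles the general case.

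\begin{thm}\label{thm:AC}
Let $G\le\Sym(\Z_n)$ be a group of odd order containing $\tau$. Then $I_{(n+1)/2}$ has trivial setwise stabiliser in $G$. In particular, Conjecture~\ref{con:AC} is true.
\end{thm}

\subsection{Intervals of arbitrary length}

Theorem~\ref{thm:AC} is a special case of an arithmetic criterion that applies to all intervals. For a real number $t$, let $\|t\|$ be the distance from $t$ to the nearest integer, and for an odd prime $p$, set
\[
c_p:=\begin{cases}1&\text{if $p-1$ is a power of $2$,}\\ 2&\text{otherwise.}\end{cases}
\]
We prove the following theorem in Section~\ref{s:intervals}.

\begin{thm}\label{thm:intervals}
Let $0\le k\le n$. Then the following statements are equivalent.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $I_k$ is distinguishing in every cyclic tournament on $\Z_n$.
\item[{\rm (ii)}] $I_k$ is distinguishing for every odd order subgroup of $\Sym(\Z_n)$ containing $\tau$.
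\item[{\rm (iii)}] In every soluble subgroup of $\Sym(\Z_n)$ containing $\tau$, the setwise stabiliser of $I_k$ is a $2$-group.
\item[{\rm (iv)}] $\|k/m\|\ge c_p/p$ for every divisor $m$ of $n$ and every prime $p$ dividing $m$.
\end{itemize}
\end{thm}

For instance, these conditions hold for $n=15$ only when $k\in\{7,8\}$, while for $n=35$ they hold exactly when $k\in\{11,12,16,17,18,19,23,24\}$. The second example illustrates a general improvement on Conjecture~\ref{con:AC}.

\begin{cor}\label{cor:third}
Suppose that $3$ does not divide $n$, and let $k$ be the integer nearest to $n/3$. Then $I_k$ is distinguishing in every cyclic tournament on $\Z_n$.
\end{cor}

\subsection{Arbitrary subsets}

An \emph{ordered factorisation} of $n$ is a sequence $\bp=(p_1,\dots,p_r)$ of primes with product $n$. In Section~\ref{ss:wreath}, we attach to each such sequence an iterated wreath product $W(\bp)$ of affine groups, together with a cyclic tournament $T(\bp)$ on which it acts. These examples control the problem for every subset of $\Z_n$.

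\begin{thm}\label{thm:max}
The maximal elements among the odd order subgroups of $\Sym(\Z_n)$ containing $\tau$ are the groups $W(\bp)$, and distinct ordered factorisations $\bp$ of $n$ give distinct groups. A subset of $\Z_n$ is distinguishing in every cyclic tournament if and only if it is distinguishing in each $T(\bp)$.
\end{thm}

Our arguments pass along a chain of block systems, separating the blocks at each level by the way in which they meet the given set. This is a standard method for distinguishing colourings of imprimitive groups; see \cite{Gluck,Seress}, and \cite{Chan} for wreath products. What makes it effective here is that the blocks are residue classes. An interval meets the classes of any given modulus in sets of at most two different sizes, and the classes with the larger intersection again form an interval. Apart from elementary facts, we need only two classical theorems of Burnside and Schur. In particular, we do not use the Feit--Thompson Theorem.

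\subsection*{Organisation}

Section~\ref{s:pre} deals with primitive groups and defines $W(\bp)$ and $T(\bp)$. Theorem~\ref{thm:max} is proved in Section~\ref{s:over}, and the results on intervals follow in Section~\ref{s:intervals}. In Section~\ref{s:sharp}, we show that the canonical $2$-labelling is essentially the only possible choice when $n$ is a power of $3$, and that the conjecture does not extend to all abelian groups of odd order.

\section{Preliminaries}\label{s:pre}

Permutations act on the right. For an integer $x$, we write $x\bmod d$ for the least non-negative residue of $x$ modulo $d$.

\subsection{Primitive groups}\label{ss:prim}

For an odd prime $p$, let $U_p$ be the largest subgroup of odd order in $\Z_p^\times$, and let
\[
L_p:=\{\,j\mapsto uj+v \;:\; u\in U_p,\ v\in\Z_p\,\}\le\AGL_1(p).
\]
Then $L_p$ has odd order, and it contains every element of odd order in $\AGL_1(p)$. Note that $c_p=1$ if and only if $U_p=1$.

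We shall use the following results (see \cite[Theorems 11.7 and 25.3]{Wielandt} or \cite[Section 3.5]{DM}).

\begin{thm}\label{t:BS}
Let $K$ be a transitive group of degree $m>1$ that is not $2$-transitive.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] {\rm (Schur)} If $K$ is primitive and contains an $m$-cycle, then $m$ is prime.
\item[{\rm (ii)}] {\rm (Burnside)} If $m$ is prime, then $K$ has a normal Sylow $m$-subgroup.
\end{itemize}
\end{thm}

\begin{lem}\label{l:prim}
Let $m>1$ be odd, and let $K\le\Sym(\Z_m)$ be a primitive group containing $j\mapsto j+1$. Suppose that $K$ has odd order or is soluble. Then $m$ is prime and $K\le\AGL_1(m)$. If $|K|$ is odd, then $K\le L_m$.
\end{lem}

\begin{proof}
We first show that $m$ is prime and that $K$ has a normal Sylow $m$-subgroup. If $|K|$ is odd, then $K$ is not $2$-transitive, and this follows from Theorem~\ref{t:BS}.

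If $K$ is soluble, then $m=p^f$ for some odd prime $p$, and $K$ embeds in $\AGL_f(p)\le\GL_{f+1}(p)$. Each $p$-element $u$ of the latter group satisfies $(u-1)^{f+1}=0$. If $f\ge2$, then $p^{f-1}\ge f+1$, and so $u^{p^{f-1}}=1$. Since $K$ has an element of order $p^f$, we deduce that $f=1$. Thus $K$ embeds in $\AGL_1(p)$, and its Sylow $p$-subgroup is normal.

In both cases, the normal Sylow subgroup is generated by $j\mapsto j+1$. Its normaliser in $\Sym(\Z_m)$ is $\AGL_1(m)$, and the result follows.
\end{proof}

\begin{lem}\label{l:interval}
Let $p$ be an odd prime, let $0\le\ell\le p$, and set $J:=\{0,\dots,\ell-1\}\subseteq\Z_p$. Then $J$ is distinguishing for $L_p$ if and only if $c_p\le\ell\le p-c_p$.
\end{lem}

\begin{proof}
The stabiliser of $J$ is $L_p$ if $\ell\in\{0,p\}$, and it is isomorphic to $U_p$ if $\ell\in\{1,p-1\}$. It therefore remains to show that it is trivial when $2\le\ell\le p-2$. The complement of $J$ is a translate of $\{0,\dots,p-\ell-1\}$, so we may assume that $2\le\ell\le(p-1)/2$.

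Suppose that $j\mapsto uj+v$ lies in $L_p$ and stabilises $J$. This map sends $J\cap(J+1)$ to $J\cap(J+u)$, and hence $|J\cap(J+u)|=\ell-1$. Write $u=\pm t$ with $1\le t\le(p-1)/2$. As $\ell+t<p$, we have
\[
|J\cap(J+u)|=|J\cap(J+t)|=\max\{\ell-t,0\}.
\]
Since $\ell\ge2$, it follows that $t=1$. Now $-1\notin U_p$, so $u=1$. Finally, a non-zero translation is transitive on $\Z_p$, and therefore $v=0$.
\end{proof}

\subsection{Iterated wreath products}\label{ss:wreath}

Let $\bp=(p_1,\dots,p_r)$ be an ordered factorisation of $n$, and put $d_0:=1$ and $d_i:=p_1\cdots p_i$. Each $x\in\Z_n$ has a unique expansion
\[
x=x_1+x_2d_1+\dots+x_rd_{r-1},\qquad 0\le x_i<p_i,
\]
and we regard the \emph{digit} $x_i$ as an element of $\Z_{p_i}$. Two points are congruent modulo $d_i$ exactly when their first $i$ digits agree. Consequently, a permutation $g$ of $\Z_n$ preserves congruence modulo each $d_i$ if and only if there are permutations $g_{i,a}\in\Sym(\Z_{p_i})$, for $1\le i\le r$ and $0\le a<d_{i-1}$, such that
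\begin{equation}\label{e:local}
(x^g)_i=x_i^{\,g_{i,a}}\quad\text{whenever } x\bmod d_{i-1}=a.
\end{equation}
We call the $g_{i,a}$ the \emph{local actions} of $g$. They are determined by $g$, and they can be chosen arbitrarily.

\begin{defn}
Let $\widehat W(\bp)$ be the group of permutations $g$ of the form \eqref{e:local} with $g_{i,a}\in\AGL_1(p_i)$ for all $i$ and $a$. Let $W(\bp)$ be the subgroup consisting of those with $g_{i,a}\in L_{p_i}$ for all $i$ and $a$.
\end{defn}

Thus $W(\bp)\cong L_{p_r}\wr\cdots\wr L_{p_1}$ is soluble of odd order. Every local action of $\tau$ is either the identity or $j\mapsto j+1$, and so $\tau\in W(\bp)$.

Since $-1\notin U_p$, we can fix for each odd prime $p$ a union $S_p$ of cosets of $U_p$ such that $\Z_p^\times$ is the disjoint union of $S_p$ and $-S_p$. Define a tournament $T(\bp)$ on $\Z_n$ as follows. Given distinct vertices $x$ and $y$, let $i$ be least such that $x_i\ne y_i$, and let $x\to y$ if $y_i-x_i\in S_{p_i}$.

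\begin{lem}\label{l:tournament}
We have $W(\bp)\le\Aut(T(\bp))$. In particular, $T(\bp)$ is cyclic.
\end{lem}

\begin{proof}
Let $g\in W(\bp)$, and suppose that $x$ and $y$ first differ in digit $i$. Then so do $x^g$ and $y^g$. The same local action $j\mapsto uj+v$ is applied to $x_i$ and $y_i$, so $(y^g)_i-(x^g)_i=u(y_i-x_i)$. As $u\in U_{p_i}$ preserves $S_{p_i}$, the result follows.
\end{proof}

\section{Overgroups of a cycle}\label{s:over}

The group $\langle\tau\rangle$ is regular, so its blocks containing $0$ are the subgroups $d\Z_n$ with $d\mid n$. Hence if $\tau\in G\le\Sym(\Z_n)$, then every $G$-invariant partition of $\Z_n$ is the partition into residue classes modulo some divisor $d$ of $n$. In this situation, we say that $d$ is a \emph{modulus} of $G$.

\begin{prop}\label{p:embed}
Let $\tau\in G\le\Sym(\Z_n)$, and suppose that $G$ has odd order or is soluble. Then $G\le\widehat W(\bp)$ for some ordered factorisation $\bp$ of $n$. If $|G|$ is odd, then $G\le W(\bp)$.
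\end{prop}

\begin{proof}
Let $1=d_0,d_1,\dots,d_r=n$ be a maximal chain of moduli of $G$, ordered by divisibility, and set $p_i:=d_i/d_{i-1}$. Let $H_i$ be the setwise stabiliser in $G$ of the block $d_i\Z_n$.

Fix $i\ge1$. The block $d_{i-1}\Z_n$ is the union of the classes $jd_{i-1}+d_i\Z_n$ with $j\in\Z_{p_i}$. Let $K_i\le\Sym(\Z_{p_i})$ be the group induced by $H_{i-1}$ on these classes. It contains $j\mapsto j+1$, which is induced by $\tau^{d_{i-1}}$. A subgroup strictly between $H_i$ and $H_{i-1}$ would contain the point stabiliser $G_0$, and would therefore be the stabiliser of a block strictly between $d_i\Z_n$ and $d_{i-1}\Z_n$. There is no such block, by the maximality of the chain. Thus $K_i$ is primitive. By Lemma~\ref{l:prim}, $p_i$ is prime and $K_i\le\AGL_1(p_i)$, with $K_i\le L_{p_i}$ if $|G|$ is odd.

Now $\bp:=(p_1,\dots,p_r)$ is an ordered factorisation of $n$, and each $g\in G$ has the form \eqref{e:local}. Suppose that $g$ maps $a+d_{i-1}\Z_n$ to $b+d_{i-1}\Z_n$, where $0\le a,b<d_{i-1}$. By definition, $g$ then maps $a+jd_{i-1}+d_i\Z_n$ to $b+j'd_{i-1}+d_i\Z_n$, where $j'=j^{g_{i,a}}$. Hence $\tau^ag\tau^{-b}$ lies in $H_{i-1}$ and induces $g_{i,a}$. This shows that $g_{i,a}\in K_i$ for all $i$ and $a$, as required.
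\end{proof}

\begin{lem}\label{l:moduli}
The moduli of $W(\bp)$ are precisely $d_0,d_1,\dots,d_r$.
\end{lem}

\begin{proof}
Each $d_i$ is a modulus by construction. Let $e\ne n$ be a modulus, and let $i<r$ be greatest such that $d_i\mid e$. The points $0$ and $e$ lie in different classes modulo $d_{i+1}$. The permutation that agrees with $\tau^{d_{i+1}}$ on the class of $e$, and fixes every other point, belongs to $W(\bp)$. It fixes $0$, and so it stabilises the block $e\Z_n$. Therefore $e+d_{i+1}\in e\Z_n$, which gives $e\mid d_{i+1}$. As $d_{i+1}/d_i$ is prime and $e\ne d_{i+1}$, we conclude that $e=d_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Proposition~\ref{p:embed}, each odd order group containing $\tau$ lies in some $W(\bp)$. If $W(\bp)\le W(\bq)$, then every modulus of $W(\bq)$ is a modulus of $W(\bp)$. The two sequences have the same length, so Lemma~\ref{l:moduli} yields $\bp=\bq$. This proves the first statement.

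Next, let $X\subseteq\Z_n$ be distinguishing in each $T(\bp)$. By Lemma~\ref{l:tournament}, it is distinguishing for each $W(\bp)$. The automorphism group of any cyclic tournament lies in one of these groups, and so $X$ is distinguishing in every cyclic tournament. The converse holds because each $T(\bp)$ is cyclic.
\end{proof}

\section{Stabilisers of intervals}\label{s:intervals}

We first treat a single ordered factorisation $\bp=(p_1,\dots,p_r)$, retaining the notation of Section~\ref{ss:wreath}. The relevant condition on $k$ is
\begin{equation}\label{e:star}\tag{$\star$}
\|k/d_i\|\ge c_{p_i}/p_i\quad\text{for all } 1\le i\le r.
\end{equation}

\begin{prop}\label{p:main}
Let $0\le k\le n$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If \eqref{e:star} holds, then the stabiliser of $I_k$ in $\widehat W(\bp)$ is a $2$-group.
\item[{\rm (ii)}] If \eqref{e:star} fails, then the stabiliser of $I_k$ in $W(\bp)$ is non-trivial.
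\end{itemize}
\end{prop}

\begin{proof}
For each $i$, write $k=q_id_i+k_i$ with $0\le k_i<d_i$. For $0\le a<d_{i-1}$, set
\[
\ell_{i,a}:=|\{\,j : 0\le j<p_i,\ a+jd_{i-1}<k_i\,\}|.
\]
Consider a point $x=a+jd_{i-1}+zd_i$, where $0\le a<d_{i-1}$, $0\le j<p_i$ and $0\le z<n/d_i$. Then
\begin{equation}\label{e:member}
x\in I_k\iff z<q_i,\ \text{ or }\ z=q_i\text{ and }j<\ell_{i,a}.
\end{equation}
As $a$ increases, $\ell_{i,a}$ decreases weakly from $\lceil k_i/d_{i-1}\rceil$ at $a=0$ to $\lfloor k_i/d_{i-1}\rfloor$ at $a=d_{i-1}-1$. The $i$-th inequality in \eqref{e:star} says that $c_{p_i}\le k_i/d_{i-1}\le p_i-c_{p_i}$. It follows that \eqref{e:star} is equivalent to
\begin{equation}\label{e:ell}
c_{p_i}\le\ell_{i,a}\le p_i-c_{p_i}\quad\text{for all $i$ and $a$.}
\end{equation}

First assume that \eqref{e:ell} holds, and let $g\in\widehat W(\bp)$ be an element of odd order that stabilises $I_k$. We show by induction on $i$ that $g$ fixes every residue class modulo $d_i$. This is trivial for $i=0$, and the case $i=r$ gives $g=1$, which proves (i).

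Suppose then that $i\ge1$ and that $g$ fixes each class $a+d_{i-1}\Z_n$. The permutation induced by $g$ on the subclasses
\[
C_j:=a+jd_{i-1}+d_i\Z_n\qquad(0\le j<p_i)
\]
is $g_{i,a}$. Its order divides that of $g$, so $g_{i,a}\in L_{p_i}$. By \eqref{e:member},
\[
|C_j\cap I_k|=\begin{cases}q_i+1&\text{if } j<\ell_{i,a},\\ q_i&\text{otherwise.}\end{cases}
\]
Since $g$ stabilises $I_k$, it preserves these sizes, and hence $g_{i,a}$ stabilises $\{0,\dots,\ell_{i,a}-1\}$. Lemma~\ref{l:interval} and \eqref{e:ell} now give $g_{i,a}=1$. This holds for every $a$, completing the induction.

Now assume that \eqref{e:ell} fails for some $i$ and $a$. By Lemma~\ref{l:interval}, there is a non-identity element $h\in L_{p_i}$ stabilising $\{0,\dots,\ell_{i,a}-1\}$. Let $g\in W(\bp)$ have local action $g_{i,a}=h$, with all of its other local actions trivial. Then $g$ maps $a+jd_{i-1}+zd_i$ to $a+j^hd_{i-1}+zd_i$, and it fixes all points outside $a+d_{i-1}\Z_n$. Thus $g\ne1$, and $g$ stabilises $I_k$ by \eqref{e:member}. This proves (ii).
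\end{proof}

The remaining results of Section~\ref{s:intro} follow by letting $\bp$ vary.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
If $p$ is prime and $p\mid m\mid n$, then there is an ordered factorisation with $d_i=m$ and $p_i=p$ for some $i$. Hence (iv) holds if and only if \eqref{e:star} holds for every ordered factorisation of $n$.

Assume (iv), and let $G$ be a group containing $\tau$ that has odd order or is soluble. By Propositions~\ref{p:embed} and~\ref{p:main}(i), the stabiliser of $I_k$ in $G$ is a $2$-group. This gives both (ii) and (iii). Moreover, (ii) implies (i), since the automorphism group of a tournament has odd order.

If (iv) fails, then by Proposition~\ref{p:main}(ii), the stabiliser of $I_k$ in some $W(\bp)$ is non-trivial. The group $W(\bp)$ contains $\tau$ and is soluble of odd order, so (ii) and (iii) fail. By Lemma~\ref{l:tournament}, so does (i).
\end{proof}

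\begin{proof}[Proof of Theorem~\ref{thm:AC}]
We verify Theorem~\ref{thm:intervals}(iv) for $k=(n+1)/2$. Let $p$ be a prime with $p\mid m\mid n$. As $n/m$ is odd, we have $\|n/2m\|=1/2$, and so
\[
\left\|\frac km\right\|=\left\|\frac n{2m}+\frac1{2m}\right\|\ge\frac12-\frac1{2m}\ge\frac{p-1}{2p}.
\]
Now $c_3=1$, while $(p-1)/2\ge2\ge c_p$ for $p\ge5$. Hence $\|k/m\|\ge c_p/p$ in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
Here $k=(n\pm1)/3$. If $p$ is a prime with $p\mid m\mid n$, then $\|n/3m\|=1/3$, and so
\[
\left\|\frac km\right\|\ge\frac13-\frac1{3m}\ge\frac{p-1}{3p}.
\]
We have $c_5=1$, and $(p-1)/3\ge2\ge c_p$ for $p\ge7$. Thus Theorem~\ref{thm:intervals}(iv) holds.
\end{proof}

\section{Sharpness}\label{s:sharp}

We end with two results that limit possible extensions of Theorem~\ref{thm:AC}. The first shows that the hypothesis on $n$ in Corollary~\ref{cor:third} cannot be dropped, even if intervals are replaced by arbitrary sets. Its proof is the usual count of distinguishing colourings for a wreath product (compare \cite{Chan}).

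\begin{prop}\label{p:three}
Let $n=3^r$ with $r\ge1$, and let $\bp=(3,\dots,3)$. Then every distinguishing subset of $T(\bp)$ is the image of $I_{(n-1)/2}$ or $I_{(n+1)/2}$ under an automorphism.
\end{prop}

\begin{proof}
Write $W_r:=W(\bp)$, and let $W_0$ be the trivial group of degree one. Let $\rho_r$ be the number of $W_r$-orbits of subsets that are distinguishing for $W_r$, so that $\rho_0=2$.

We have $W_r=W_{r-1}\wr C_3$, and a subset $X$ of $\Z_n$ corresponds to the triple $(X_0,X_1,X_2)$, where $X_a:=\{y\in\Z_{n/3}:a+3y\in X\}$. The stabiliser of $X$ in the base group $W_{r-1}^3$ is trivial if and only if each $X_a$ is distinguishing for $W_{r-1}$. Some element outside the base group stabilises $X$ if and only if $X_0$, $X_1$ and $X_2$ all lie in one $W_{r-1}$-orbit. Hence the orbits of distinguishing subsets correspond to the non-constant triples of distinguishing $W_{r-1}$-orbits, up to rotation. This gives
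\[
\rho_r=\frac{\rho_{r-1}^3-\rho_{r-1}}{3},
\]
and so $\rho_r=2$ for all $r$.

By Theorem~\ref{thm:AC}, the set $I_{(n+1)/2}$ is distinguishing for $W_r$. So is $I_{(n-1)/2}$, being a translate of its complement. These sets have different sizes, and therefore they represent the two orbits. Since $W_r\le\Aut(T(\bp))$, the result follows.
\end{proof}

A \emph{Cayley tournament} on an abelian group $A$ is a tournament with vertex set $A$ that is invariant under translations. When $A$ is not cyclic, there need not be any subset that plays the role of $I_{(n+1)/2}$.

\begin{prop}
No subset of $\Z_3^2$ is distinguishing in every Cayley tournament on $\Z_3^2$.
\end{prop}

\begin{proof}
We first observe that any five points of the affine plane $\Z_3^2$ contain a line. Otherwise, each of the four parallel classes would split the five points into parts of sizes $2$, $2$ and $1$, and this would account for only eight of their ten pairs.

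Now let $X\subseteq\Z_3^2$. By the above, some line $\Lambda$ is contained in $X$ or in its complement. Choose a basis such that $\Lambda$ is a coset of $\{0\}\times\Z_3$, and let $x\to y$ if the first non-zero coordinate of $y-x$ is $1$. This defines a Cayley tournament. The permutation that adds $(0,1)$ to each point of $\Lambda$, and fixes all other points, is a non-trivial automorphism stabilising $X$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AC96}
M.O. Albertson and K.L. Collins, \emph{Symmetry breaking in graphs}, Electron. J. Combin. \textbf{3} (1996), Research Paper 18.

\bibitem{AC99}
M.O. Albertson and K.L. Collins, \emph{A note on breaking the symmetries of tournaments}, Congr. Numer. \textbf{136} (1999), 129--131.

\bibitem{Chan}
M. Chan, \emph{The distinguishing number of the direct product and wreath product action}, J. Algebraic Combin. \textbf{24} (2006), 331--345.

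\bibitem{DM}
J.D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol. 163, Springer-Verlag, New York, 1996.

\bibitem{Gluck}
D. Gluck, \emph{Trivial set-stabilizers in finite permutation groups}, Canad. J. Math. \textbf{35} (1983), 59--67.

\bibitem{Lozano}
A. Lozano, \emph{Symmetry breaking in tournaments}, Electron. J. Combin. \textbf{20} (2013), no. 1, Paper 69.

\bibitem{MS}
K. Meslem and \'E. Sopena, \emph{On the distinguishing number of cyclic tournaments: towards the Albertson--Collins Conjecture}, Discrete Appl. Math. \textbf{266} (2019), 219--236.

\bibitem{Seress}
\'A. Seress, \emph{The minimal base size of primitive solvable permutation groups}, J. London Math. Soc. \textbf{53} (1996), 243--255.

\bibitem{Wielandt}
H. Wielandt, \emph{Finite permutation groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
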